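# The LFED and LNED conjectures for polynomial rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao conjectured that, in characteristic zero, the image of a locally finite derivation or $\mathcal E$-derivation is a Mathieu subspace (LFED), and that a locally nilpotent one maps ideals to Mathieu subspaces (LNED). We settle both conjectures for polynomial rings in every number $n$ of variables. LFED holds exactly when $n\le3$. LNED holds for derivations exactly when $n\le 3$, and fails for $\mathcal E$-derivations for every $n\ge1$.

## 1. Introduction

Let $K$ be a field of characteristic zero. Algebras are unital and, except in §7.2, commutative. A subspace $V$ of an algebra $A$ is a *Mathieu subspace* if, whenever $f^m\in V$ for all $m\ge1$, every $g\in A$ satisfies $gf^m\in V$ for $m\gg0$. Preimages of Mathieu subspaces under homomorphisms are Mathieu subspaces.

An *$\mathcal E$-derivation* is a map $1-\varphi$, where $\varphi$ is an algebra endomorphism. A linear map is *locally finite* if every element lies in a finite-dimensional invariant subspace. Zhao [Z2] proposed the following for derivations and $\mathcal E$-derivations $\delta$ of a $K$-algebra $A$.

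* **LFED conjecture.** If $\delta$ is locally finite, then $\delta(A)$ is a Mathieu subspace.
* **LNED conjecture.** If $\delta$ is locally nilpotent, then $\delta(I)$ is a Mathieu subspace for every ideal $I$.

### Previous results

To my knowledge, the best results for $K[x_1,\dots,x_n]$ are these.

* LFED holds for $n=1$ (Zhao [Z3]). It holds for $n=2$ by van den Essen–Wright–Zhao [EWZ1] for derivations and by Jia–Du–Tian [JDT] for $\mathcal E$-derivations.
* For $n=3$, LFED was proved for linear locally nilpotent derivations (Liu–Sun [LS]), for rank-two and for homogeneous locally nilpotent derivations (Sun–Liu [SL]; see also [SW]), and for linear derivations and $\mathcal E$-derivations (Tian–Du–Jia [TDJ]).
* LNED for all derivations and all ideals was known only for $n=1$ [Z3]. For $\mathcal E$-derivations of $K[x]$, the same paper left open the ideals with a squarefree generator of degree at least two.

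### New results

**Theorem A.** *Let $A=K[x_1,\dots,x_n]$, $n\ge1$.*

1. *LFED holds for $A$ if and only if $n\le3$. For $n\ge4$ it fails both for a linear derivation and for a linear $\mathcal E$-derivation.*
2. *LNED holds for the derivations of $A$ if and only if $n\le3$.*
3. *LNED fails for an $\mathcal E$-derivation of $A$ for every $n$.*

The main work is in dimension three. It rests on the following statement about primitives, which needs no hypothesis on the coefficient ring.

**Theorem B.** *Given $d\ge0$ and $e\ge1$, there is an integer $r$ with the following property. Let $R$ be a $\mathbb Q$-algebra, let $f_1,\dots,f_e\in R[s]$ have degree at most $d$, and put*
$$F_m=\int_0^s\big(f_1^m+\dots+f_e^m\big).$$
*Then, for every $g\in R[s]$,*
$$\int_0^s g f_1^m\in R[F_1,\dots,F_r]\qquad\text{for all } m\gg0 .$$

Section 7 gives three by-products. LFED holds for all Laurent polynomial rings, Zhao's Idempotent Conjecture is false, and the one-variable Image Conjecture holds over every $\mathbb Q$-algebra.

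### Method and credit

We recall an idea from Zhao's paper [Z1, Proposition 3.4 and Theorem 4.2]. The positive powers of a non-nilpotent algebraic element span a space containing a nonzero idempotent. For algebraic elements, the Mathieu property is therefore decided by idempotents.

Nonconstant polynomials are not algebraic. In §6.2 we make the idea apply by evaluating at finitely many points. Lemma 1, a standard fact on power sums used in the proofs of Theorems A and B, is proved by a similar idempotent argument. The counterexample in §7.2 also comes from an idempotent.

The four-variable counterexample uses Long's polynomial [L], which he constructed to refute the Mathieu conjecture. The new point there is that his moment condition describes the image of a derivation.

### Quoted theorems

* **(T1)** (Duistermaat–van der Kallen [DvK].) Let $u$ be a complex Laurent polynomial in several variables. If the constant term $\operatorname{CT}(u^m)$ vanishes for all $m\ge1$, then $0$ is not in the convex hull of the exponents of $u$. The same holds over any field of characteristic zero, by embedding the field of coefficients in $\mathbb C$.
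* **(T2)** (Bonnet [B]; Daigle–Kaliman [DK].) The ring $K[x,y,z]$ is faithfully flat over the kernel of any nonzero locally nilpotent derivation.
* **(T3)** (Kaliman–Koras–Makar-Limanov–Russell [KKMR].) Every algebraic $\mathbb C^*$-action on $\mathbb C^3$ is linearizable.
* **(T4)** (Rentschler [R].) Every locally nilpotent derivation of $\mathbb C[x,y]$ equals $p(x)\partial_y$ in suitable coordinates. In particular, its image is an ideal.
* **(T5)** (Nagamine [N].) Every $\mathbb C$-algebra retract of $\mathbb C[x,y,z]$ is a polynomial ring.

We also use these standard facts about a locally nilpotent derivation $D$ of a $\mathbb Q$-domain $A$ with kernel $B$ (see [F]). If $h$ divides $Dh$, then $Dh=0$; in particular, $D$ kills units. If $D\neq0$, there is $t\in A$ with $b=Dt\in B\setminus\{0\}$, and $A[1/b]$ is then the polynomial ring $B[1/b][t]$.

## 2. Three lemmas on power sums

**Lemma 1.** *Let $k$ be a field of characteristic $0$ or greater than $e$. If $c=(c_1,\dots,c_e)\in k^e$ and $\sum_jc_j^m=0$ for $1\le m\le e$, then $c=0$.*

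*Proof.* The polynomial $p(T)=1-\prod_{c_j\ne0}(1-T/c_j)$ has degree at most $e$ and no constant term. So the coordinates of $p(c)\in k^e$ sum to zero. But $p(c)$ is the idempotent with entry $1$ exactly where $c_j\ne0$. Its coordinate sum is the number of such $j$, so there are none. ∎

Fix $d\ge 0$ and $e\ge1$. Take indeterminates $C=(C_{jk})$, where $1\le j\le e$ and $0\le k\le d$. Define forms of degree $m$ by
$$\mu_m(C)=\sum_{j=1}^e\int_0^1\Big(\sum_kC_{jk}t^k\Big)^m dt\in\mathbb Q[C].$$

**Lemma 2.** *There are $r\ge e$ and $N\ge1$ such that $(C)^N\subseteq(\mu_1,\dots,\mu_r)$. Consequently:*

1. *over any field of characteristic zero, the only common zero of $\mu_1,\dots,\mu_r$ is $0$;*
2. *the monomials of degree less than $N$ generate $\mathbb Q[C]$ as a $\mathbb Q[\mu_1,\dots,\mu_r]$-module.*

For $e=1$ this is the known one-variable moment theorem [FPYZ]. The technique of reducing modulo a prime is due to Boyarchenko (see [EWZ2]).

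*Proof.* By the Nullstellensatz and the Hilbert basis theorem, it suffices to show the following: if $f_1,\dots,f_e\in\overline{\mathbb Q}[t]$ are not all zero, then $\sum_j\int_0^1f_j^m\neq0$ for some $m\ge1$.

Let $\nu$ be the largest of their degrees. If $\nu=0$, apply Lemma 1. Otherwise write the coefficient of $t^\nu$ in $f_j$ as $\beta_j^\nu$. Take a number field containing all coefficients of the $f_j$, all $\beta_j$, and the $\nu$-th roots of unity. Infinitely many primes split completely in it. Choose such a prime $p>\max(e,\nu)$, and a prime $\mathfrak p$ above it, so that all coefficients are $\mathfrak p$-integral and the nonzero $\beta_j$ are $\mathfrak p$-units.

The residue field is $\mathbb F_p$, so $\nu\mid p-1$. Put $m=(p-1)/\nu$. Then $\deg f_j^m\le p-1$, and $\int_0^1t^i\,dt$ is $p$-integral for $i<p-1$. Hence
$$p\sum_j\int_0^1f_j^m\equiv\sum_j\beta_j^{p-1}\equiv\#\{j:\beta_j\ne0\}\not\equiv0\pmod{\mathfrak p}.$$
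This proves the inclusion. Assertion 1 is immediate, and assertion 2 follows by induction on the degree. ∎

**Lemma 3.** *Let $u_1,\dots,u_e$ be Laurent polynomials in $z=(z_1,\dots,z_k)$ over a field of characteristic zero. If $\sum_j\operatorname{CT}(u_j^m)=0$ for all $m\ge1$, then $\operatorname{CT}(u_j^m)=0$ for all $j$ and all $m\ge1$.*

*Proof.* The hypothesis persists when every $u_j$ is replaced by $u_j^m$. So it suffices to show that the numbers $c_j=\operatorname{CT}(u_j)$ vanish.

Suppose $c_1\ne0$. Reduce the ring generated by all the coefficients, $1/c_1$ and $1/e!$ modulo a maximal ideal. This gives a finite field $\mathbb F$ of characteristic greater than $e$ in which $c_1\neq0$. Let $q$ be a power of $|\mathbb F|$ exceeding the absolute value of every exponent in the $u_j$. Over $\mathbb F$,
$$u_j^{\,1+q+\dots+q^{l-1}}=u_j(z)\,u_j(z^q)\cdots u_j(z^{q^{l-1}}).$$
A relation $\sum_iq^i\alpha_i=0$ among exponent vectors of $u_j$ forces $\alpha_0=0$, then $\alpha_1=0$, and so on. The product therefore has constant term $c_j^l$. Thus $\sum_jc_j^l=0$ in $\mathbb F$ for all $l\ge1$, contradicting Lemma 1. ∎

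## 3. Proof of Theorem B

Take $r$ and $N$ from Lemma 2, and write $f_j=\sum_ka_{jk}s^k$. By linearity we may assume $g=s^l$. By specialization we may assume that $R=\mathbb Q[a_{jk}]$ is a polynomial ring. Put
$$S=R[F_1,\dots,F_r]\subseteq R[s],\qquad G_m=\int_0^sgf_1^m .$$
The ring $S$ is a Noetherian domain. We must show that $G_m\in S$ for $m\gg0$.

**Step 1: the $G_m$ eventually lie in a finite $S$-module.** Put $c_{jk}=a_{jk}s^k$, so that $F_m=s\,\mu_m(c)$. Every $h=\sum_{k=0}^nh_ks^k\in R[s]$ is integral over $R[sh]$, because
$$h^{n+1}=\sum_{k=0}^nh_k\,(sh)^k\,h^{n-k}.$$
Thus $\mu_1(c),\dots,\mu_r(c)$ are integral over $S$. By Lemma 2, the ring $E=S[c]$ generated by all the $c_{jk}$ is a finite $S$-module.

Let $\mathfrak c$ be the ideal of $E$ generated by the $c_{jk}$. Lemma 2 also gives
$$s\,\mathfrak c^N\subseteq F_1E+\dots+F_rE\subseteq E. \tag{1}$$
Consequently, for $m\ge N(l+1)$,
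$$G_m=s^{l+1}\int_0^1t^l\Big(\sum_kc_{1k}t^k\Big)^mdt\ \in\ s^{l+1}\mathfrak c^m\subseteq\mathfrak c^{\,m-N(l+1)}\subseteq E. \tag{2}$$

**Step 2: reduction to a local statement.** Let $M=E/S$. It suffices to prove the following.

> $(*)$ For every prime $Q$ of $S$ and every $i\ge1$, the image of $G_m$ in $M_Q$ lies in $Q^iM_Q$ for $m\gg0$.

Indeed, a primary decomposition of $0\subseteq M$ gives finitely many primes $Q$ and an exponent $i$ such that $M\to\bigoplus_QM_Q/Q^iM_Q$ is injective. Now fix $Q$.

**Step 3: all $a_{jk}$ lie in $Q$.** By (1),
$$c_{jk}^{\,1+Nk}=a_{jk}\,(s\,c_{jk}^N)^k\in QE .$$
So a power of $\mathfrak c$ lies in $QE$, and $(*)$ follows from (2).

**Step 4: some $a_{jk}$ does not lie in $Q$.** If $k\ge1$, then $s^k=c_{jk}/a_{jk}\in E_Q$. If $k=0$, then $s=s\,c_{j0}^N/a_{j0}^N\in E_Q$ by (1). In either case $L=S_Q[s]$ is a finite $S_Q$-module, and it contains $E_Q$. By the Artin–Rees lemma for $M_Q\subseteq L/S_Q$, it suffices to show that, for each $i$,
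$$G_m\in S_Q+Q^iL\qquad(m\gg0). \tag{3}$$

We first show that $L$ is local, with the same residue field $\kappa$ as $S_Q$. Suppose two $S_Q$-algebra maps $L\to\bar\kappa$ send $s$ to distinct values $\alpha,\beta$. Denote reduction of coefficients along $R\to\kappa$ by a bar. For $m\le r$ the two maps agree on $F_m\in S$, so
$$0=\bar F_m(\beta)-\bar F_m(\alpha)=(\beta-\alpha)\sum_j\int_0^1\bar f_j\big(\alpha+(\beta-\alpha)t\big)^m dt .$$
By Lemma 2 all $\bar f_j$ vanish, contrary to $a_{jk}\notin Q$.

So the nonzero finite $\kappa$-algebra $L/QL$ has exactly one map to $\bar\kappa$. In characteristic zero, this means that it is local with residue field $\kappa$. Since $L$ is finite over $S_Q$, the same holds for $L$.

Let $\mathfrak n$ be the maximal ideal of $L$, and choose $b\in S_Q$ with $s-b\in\mathfrak n$. For $h\in R[s]$ we have $h(b)\in S_Q$ and $h\equiv h(b)\pmod{\mathfrak n}$.

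*Suppose $f_1\in\mathfrak n$.* All coefficients of $f_1(b+t(s-b))\in L[t]$ then lie in $\mathfrak n$. Hence
$$G_m-G_m(b)=(s-b)\int_0^1(gf_1^m)\big(b+t(s-b)\big)\,dt\in\mathfrak n^m .$$
A power of $\mathfrak n$ lies in $QL$, so (3) holds.

*Suppose $f_1\notin\mathfrak n$.* By Lemma 1 in $L/\mathfrak n$, there is $v\le e\le r$ such that $F_v'=\sum_jf_j^v\notin\mathfrak n$. Taylor's formula gives $F_v-F_v(b)=(s-b)w$ with $w\equiv F_v'\pmod{\mathfrak n}$, so $w$ is a unit. The left side lies in $S_Q\cap\mathfrak n=QS_Q$. Thus $s-b\in QL$, and so $L=S_Q+QL$. Nakayama's lemma gives $L=S_Q$, and (3) holds again. ∎

## 4. Locally nilpotent derivations

**Theorem 4.** *Let $D\ne0$ be a locally nilpotent derivation of a $\mathbb Q$-domain $A$ that is faithfully flat over $B=\ker D$. Let $I$ be an ideal of $A$. Suppose $f_1,\dots,f_e\in A$ satisfy*
$$f_1^m+\dots+f_e^m\in D(I)\qquad\text{for all }m\ge1 .$$
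*Then, for each $g\in A$, we have $gf_1^m\in D(I)$ for $m\gg0$. In particular, $D(I)$ is a Mathieu subspace.*

*Proof.* Let $\theta=\exp(sD):A\to A[s]$. This is a ring homomorphism satisfying $\frac{d}{ds}\theta(h)=\theta(Dh)$. Write $\sum_jf_j^m=Du_m$ with $u_m\in I$.

Apply Theorem B with $R=A$ to the polynomials $\theta(f_j)$ and $\theta(g)$. Here $F_m=\theta(u_m)-u_m$. So all $F_m$ lie in the subalgebra $A+A\theta(I)$, where $A\theta(I)$ denotes the $A$-span of $\theta(I)$. For $m\gg0$, the element $h=gf_1^m$ therefore satisfies $\int_0^s\theta(h)\in A+A\theta(I)$. Differentiating gives
$$\theta(h)=\sum_ia_i\,\theta(Dv_i),\qquad a_i\in A,\ v_i\in I. \tag{4}$$

We claim that the map
$$\Psi:A\otimes_BA\to A[s],\qquad a\otimes a'\mapsto a\,\theta(a'),$$
is injective. Choose $t$ with $b=Dt\in B\setminus\{0\}$. After inverting $b$, the source is the polynomial ring over $A[1/b]$ in $1\otimes t$, and $\Psi(1\otimes t)=t+bs$. So $\Psi$ becomes an isomorphism. Since $A\otimes_BA$ is flat over the domain $B$, it has no $b$-torsion. This proves the claim.

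Now (4) gives $1\otimes h=\sum_ia_i\otimes Dv_i$. The space $D(I)$ is a $B$-submodule of $A$. The class $\bar h\in A/D(I)$ therefore satisfies $1\otimes\bar h=0$ in $A\otimes_B(A/D(I))$. By faithful flatness, $\bar h=0$. ∎

We will use a simple observation about **adding variables**. Extend $\delta$ from $A$ to $A[w]$ coefficientwise. The extension is a derivation or $\mathcal E$-derivation if $\delta$ is, and it inherits local finiteness and local nilpotence. Moreover,
$$\delta(I[w])\cap A=\delta(I). \tag{5}$$
So a counterexample in $n$ variables gives one in $n+1$ variables.

Theorem 4, (T2) and (5) prove **LNED for derivations when $n\le3$**, the case $D=0$ being trivial.

## 5. LFED in at most three variables

### 5.1. Diagonalizable groups

Let a complex diagonalizable group $H$ act rationally on a $\mathbb C$-algebra $A$. Let $\pi:A\to A^H$ be the projection along the nontrivial weight spaces. It is $A^H$-linear.

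**Proposition 5.** *For every ideal $J$ of $A^H$, the space $\pi^{-1}(J)$ is a Mathieu subspace of $A$.*

*Proof.* Write $H=(\mathbb C^*)^k\times\Phi$ with $\Phi$ finite. The torus grades $A$ by $\mathbb Z^k$. If $\pi_0$ is the projection onto degree zero, then $\pi=|\Phi|^{-1}\sum_{\sigma\in\Phi}\sigma\pi_0$.

Suppose $\pi(f^m)\in J$ for all $m\geq1$. Write $f=f_1+\dots+f_w$, with $f_i$ homogeneous of distinct degrees $\alpha_i$. For $\nu\in\mathbb N^w$ put $f^\nu=\prod_i f_i^{\nu_i}$. For $\lambda\in\mathbb Z^k$ put
$$\Sigma_\lambda=\Big\{\nu\in\mathbb N^w:\sum_i\nu_i\alpha_i=\lambda\Big\}.$$

Let $\mathfrak p$ be a prime of $A$ containing $JA$. Over $\operatorname{Frac}(A/\mathfrak p)$, form the Laurent polynomials $u_\sigma=\sum_i\overline{\sigma f_i}\,z^{\alpha_i}$ for $\sigma\in\Phi$. Then
$$\sum_\sigma\operatorname{CT}(u_\sigma^m)=|\Phi|\,\overline{\pi(f^m)}=0\qquad(m\ge1).$$
By Lemma 3 and (T1), $0$ is not in the convex hull of $\{\alpha_i:f_i\notin\mathfrak p\}$. Hence $f^\nu\in\mathfrak p$ for every nonzero $\nu\in\Sigma_0$. As $\mathfrak p$ was arbitrary, these $f^\nu$ lie in $\sqrt{JA}$.

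By Dickson's lemma, the monoid $\Sigma_0$ is generated by finitely many nonzero elements $\eta_j$, and each $\Sigma_\lambda$ is a finite union of translates of $\Sigma_0$. Choose $q$ with $f^{q\eta_j}\in JA$ for all $j$. All but finitely many $\nu\in\Sigma_\lambda$ dominate some $q\eta_j$ coordinatewise, and so satisfy $f^\nu\in JA$.

It suffices to treat a homogeneous $g$, say of degree $-\lambda$. Then $\pi_0(gf^m)$ is a linear combination of the $gf^\nu$ with $\nu\in\Sigma_\lambda$ and $|\nu|=m$. So it lies in $JA$ for $m\gg0$, and then $\pi(gf^m)\in\pi(JA)=J$. ∎

### 5.2. Reductions

**The field.** Any given $\delta,f,g$ are defined over a finitely generated subfield of $K$, which embeds in $\mathbb C$. Local finiteness and membership in the image of a linear map are unchanged by extension of scalars. So we may take $K=\mathbb C$.

**Non-invertible endomorphisms.** Let $\varphi$ be a locally finite endomorphism. Then $A=A'\oplus\mathfrak a$, where $\mathfrak a=\bigcup_k\ker\varphi^k$ is an ideal and the subalgebra $A'$ is the sum of the generalized eigenspaces for nonzero eigenvalues.

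The map $1-\varphi$ is bijective on $\mathfrak a$, and $\varphi$ is an automorphism of $A'$. Hence $(1-\varphi)(A)$ is the preimage of $(1-\varphi)(A')$ under the retraction $A\to A'$. By (T5) and (5), we may assume that $A=\mathbb C[x,y,z]$, and that $\delta$ is either a derivation or $1-\varphi$ with $\varphi$ an automorphism.

**Jordan decomposition** (compare [Z2, §4]). The generalized eigenspaces of $\delta$, respectively $\varphi$, grade $A$. The grading group $\Gamma$ is the subgroup of $(\mathbb C,+)$, respectively $\mathbb C^*$, generated by the eigenvalues. It is finitely generated because $A$ is. So the diagonalizable group $H=\operatorname{Hom}(\Gamma,\mathbb C^*)$ acts faithfully and rationally on $A$.

Let $D$ be the nilpotent part of $\delta$, respectively the logarithm of the unipotent part of $\varphi$. It is a locally nilpotent derivation commuting with $H$, and hence with $\pi$. The map $\delta$ is bijective on each nontrivial weight space. On $A^H$ it equals $D$ or $1-e^D$, and $1-e^D$ is $D$ composed with an invertible operator. Therefore
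$$\delta(A)=\pi^{-1}\big(D(A^H)\big). \tag{6}$$

### 5.3. The three cases

**Case 1: $D=0$.** Apply Proposition 5 with $J=0$.

**Case 2: $D\ne0$ and $H$ is finite.** If $f^m\in\delta(A)$ for all $m\ge1$, then (6) gives $\sum_{\sigma\in H}(\sigma f)^m\in D(A)$ for all $m\ge1$. By Theorem 4 and (T2), $gf^m\in D(A)$ for $m\gg0$. Hence $\pi(gf^m)\in D(A^H)$, which means $gf^m\in\delta(A)$.

**Case 3: $H$ is infinite.** Choose a subgroup $T\cong\mathbb C^*$ of $H$. We claim that $D(A^T)$ is an ideal of $A^T$. Applying $\pi$ shows that $D(A^H)=D(A^T)\cap A^H$. So the claim makes $D(A^H)$ an ideal of $A^H$, and (6) and Proposition 5 finish the proof.

By (T3), we may assume that $x,y,z$ are weight vectors for $T$, with integer weights not all zero.

* If no two weights have opposite signs, then $A^T$ is generated by the variables of weight zero.
* If the signs are $(+,0,-)$, then $A^T=\mathbb C[y,x^iz^j]$ for some $i,j>0$.

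In these cases $A^T$ is a polynomial ring in at most two variables, and the claim follows from (T4). (In at most one variable, the image is zero or the whole ring.)

Otherwise, after permuting the variables and possibly inverting $T$, the weights are $(\alpha,\beta,-\gamma)$ with $\alpha,\beta,\gamma>0$. The element $Dz$ has negative weight, so it is divisible by $z$. Hence $Dz=0$. Setting $z=1$ therefore turns $D$ into a locally nilpotent derivation $\bar D$ of $\mathbb C[x,y]$. It commutes with the group $Z\subset T$ of $\gamma$-th roots of unity.

Comparing monomial bases shows that setting $z=1$ maps $A^T$ isomorphically onto $\mathbb C[x,y]^Z$. Averaging over $Z$ gives
$$\bar D\big(\mathbb C[x,y]^Z\big)=\bar D\big(\mathbb C[x,y]\big)\cap\mathbb C[x,y]^Z ,$$
which is an ideal of $\mathbb C[x,y]^Z$ by (T4). This proves the claim, and with it **LFED for $n\le3$**. ∎

## 6. Counterexamples

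### 6.1. Four variables

On $A=K[x_1,x_2,y_1,y_2]$ consider the linear locally nilpotent derivation
$$D=x_1\partial_{y_2}-x_2\partial_{y_1}.$$
Let $W_{i,j}$ be the space of forms of degree $i$ in $x$ and degree $j$ in $y$. Define a linear functional $\Lambda$ by $\Lambda(x^\alpha y^\beta)=\alpha_1!\,\alpha_2!$ if $\alpha=\beta$, and $0$ otherwise.

**Lemma 6.** *For $k\ge1$, an element $h\in W_{k,k}$ lies in $D(A)$ if and only if $\Lambda(h)=0$.*

*Proof.* The two terms of $\Lambda(D(x^\alpha y^\beta))$ vanish unless $\beta=\alpha+(1,1)$. In that case they are $\beta_1!\beta_2!$ and $-\beta_1!\beta_2!$. So $\Lambda D=0$.

Together with $y_2\partial_{x_1}-y_1\partial_{x_2}$, the operator $D$ generates an action of $\mathfrak{sl}_2$ in which $D$ is the raising operator and $W_{i,j}$ has weight $i-j$. In a finite-dimensional module, the raising operator is injective on negative weight spaces. So $D(W_{k-1,k+1})$ has dimension $k(k+2)=\dim W_{k,k}-1$. It must therefore be the kernel of $\Lambda$ on $W_{k,k}$. ∎

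Following Long [L, §3], put
$$\rho=x_1y_1+x_2y_2,\qquad \tau=x_1y_1-x_2y_2,\qquad u=2x_1y_2,\qquad v=2x_2y_1,$$
$$P=(\rho+u)\big(\rho^2v-(2\rho+u)\tau^2\big)\in W_{4,4}.$$
We repeat his computation for completeness. Let $h\mapsto\tilde h$ be the substitution
$$x_1=1,\qquad y_1=\tfrac{1+t}2,\qquad x_2=\tfrac{1-t}z,\qquad y_2=\tfrac z2 .$$
The beta integral, applied to monomials, gives
$$\Lambda(h)=(k+1)!\ \operatorname{CT}_z\ \tfrac12\int_{-1}^1\tilde h\,dt\qquad(h\in W_{k,k}).$$
We have $\tilde u=z$ and $\tilde P=z^{-1}(1+z)\big(1-(1+z)^2t^2\big)$. Writing $J_m(w)=\int_0^w(1-\xi^2)^md\xi$, we get
$$\tfrac12\int_{-1}^1\tilde P^m\,dt=z^{-m}(1+z)^{m-1}J_m(1+z).$$
Now $J_m(1+z)\equiv J_m(1)\pmod{z^{m+1}}$, and $J_m(1)$ is a positive rational number. Hence, for all $m\ge1$,
$$\Lambda(P^m)=0,\qquad \Lambda(uP^m)=(4m+2)!\,J_m(1)\ne0 .$$

By Lemma 6, $P^m\in D(A)$ and $uP^m\notin D(A)$ for every $m\ge1$. So $D(A)$ is not a Mathieu subspace. The linear $\mathcal E$-derivation $1-e^D$ has the same image. With (5), this completes parts 1 and 2 of Theorem A.

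### 6.2. The difference operator in one variable

On $K[x]$ take the locally nilpotent $\mathcal E$-derivation $\delta F=F(x)-F(x+1)$. Let $I$ be the ideal generated by $(2x-3)(x-2)$.

Each $h\in K[x]$ equals $F(x+1)-F(x)$ for a polynomial $F$ that is unique up to a constant. Thus $h\in\delta(I)$ if and only if $F(2)=F(3/2)$.

Suppose $h$ is even. Then $F(x)+F(1-x)$ has period $1$, so it is constant. This gives $F(0)+F(1)=2F(1/2)$, and hence $F(1)-F(1/2)=h(0)/2$. Therefore
$$F(2)-F(3/2)=\tfrac12h(0)-h(1/2)+h(1). \tag{7}$$

Take $f=5x^2-4x^4$. Its values at $(0,\frac12,1)$ form the idempotent $(0,1,1)\in K^3$. For every $m\ge1$, expression (7) equals $0$ for $h=f^m$ and equals $3/4$ for $h=x^2f^m$. So $\delta(I)$ is not a Mathieu subspace. With (5), this proves part 3 and completes the proof of Theorem A. ∎

## 7. Three by-products

### 7.1. Laurent polynomials

Zhao [Z4] proved LFED for $K[x_1^{\pm1},\dots,x_n^{\pm1}]$ when $n\le2$, and for its derivations for all $n$.

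**Corollary 7.** *LFED holds for $K[x_1^{\pm1},\dots,x_n^{\pm1}]$ for every $n$.*

*Proof.* As in §5.2, pass to $\mathbb C$ and, for an $\mathcal E$-derivation, to the retract $A'$. The resulting algebra is a finitely generated domain generated by units, so it has no nonzero locally nilpotent derivation. Thus (6) holds with $D=0$, and Proposition 5 applies. ∎

### 7.2. The Idempotent Conjecture

This weakening of LFED and LNED [Z2] concerns possibly noncommutative algebras. For a locally nilpotent derivation $D$ of $\mathcal A$, both of its parts assert that the two-sided ideal generated by an idempotent in $D(\mathcal A)$ lies in $D(\mathcal A)$. Zhao proved this for commutative algebras and for finite-dimensional algebras (see [Z2, §3]).

**Proposition 8.** *The Idempotent Conjecture is false.*

*Proof.* Let $W=K\langle p,q\rangle/(pq-qp-1)$ and $Y=K[x,y,t]/(xy-1+t^2)$. Let the locally nilpotent derivation $D=x\partial_t-2t\partial_y$ act on the second factor of $\mathcal A=M_2(W)\otimes Y$.

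Give $x,y,t$ the degrees $1,-1,0$. Then $D$ has degree $1$, with $Y_0=K[t]$ and $Y_{-1}=yK[t]$. Also $D(yh(t))=((1-t^2)h)'$. So an element $h\in M_2(W)[t]$ lies in $D(\mathcal A)$ exactly when its mean $\langle h\rangle=\frac12\int_{-1}^1h\,dt$ vanishes. In particular, $1\notin D(\mathcal A)$.

Choose odd polynomials $\psi_1,\psi_3\in\mathbb Q[t]$ dual to $t,t^3$ under the pairing $\langle\psi\,t^j\rangle$. Put $\alpha=p\psi_1-qp\,\psi_3$ and $\beta=qt+t^3$. Then $\langle\alpha\beta\rangle=pq-qp=1$ and $\langle\beta\alpha\rangle=0$. Consider
$$\varepsilon=\begin{pmatrix}1\\ \beta\end{pmatrix}\begin{pmatrix}1-\alpha\beta&\alpha\end{pmatrix}=\begin{pmatrix}1-\alpha\beta&\alpha\\ \beta-\beta\alpha\beta&\beta\alpha\end{pmatrix}.$$
The row times the column equals $1$. So $\varepsilon$ is an idempotent generating the unit ideal. Its off-diagonal entries are odd in $t$, and its diagonal entries have mean zero. Hence $\varepsilon\in D(\mathcal A)$. ∎

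### 7.3. The Image Conjecture in one variable

Van den Essen, Wright and Zhao [EWZ2] proved the next statement when $aA$ is a radical ideal, and left the general case open. The finiteness argument of Lemma 2 removes that hypothesis.

**Theorem 9.** *Let $A$ be a $\mathbb Q$-algebra and $a\in A$ a non-zero-divisor. Then $(\partial_z-a)A[z]$ is a Mathieu subspace of $A[z]$.*

*Proof.* Let $\mathcal L$ be the map $z^k\mapsto k!$, extended linearly over the coefficients. For $h\in A[z]$, the equation $(\partial_z-a)G=h$ has the unique solution $G=-\sum_k h^{(k)}/a^{k+1}$ over $A[1/a]$. Since $G'=h+aG$, this solution lies in $A[z]$ exactly when $G(0)\in A$. So $h$ is in the image exactly when $\mathcal L(h(z/a))\in aA$.

Suppose all powers of $f=\sum_{k\le d}b_kz^k$ lie in the image. The forms $\nu_m(C)=\mathcal L\big((\sum_k C_kz^k)^m\big)$ have no nonzero common complex zero [EWZ2, Theorem 4.9]. As in Lemma 2, there are $r,N$ with $(C)^N\subseteq(\nu_1,\dots,\nu_r)$. By induction on the degree, every rational form of degree $m$ is a $\mathbb Q$-linear combination of products of a monomial of degree less than $N$ with at least $(m-N)/r$ factors from $\nu_1,\dots,\nu_r$.

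Apply this to the form $\mathcal L\big(z^l(\sum_k C_kz^k)^m\big)$, and substitute $C_k=b_k/a^k$. Each $\nu_i$ lands in $aA$, and each monomial of degree less than $N$ lands in $a^{-dN}A$. Therefore $\mathcal L\big((z/a)^lf(z/a)^m\big)\in aA$ for $m\gg0$. So $z^lf^m$ lies in the image for $m\gg0$, and $A$-linearity finishes the proof. ∎
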